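# Homomorphism closure with fixed points, and the limits of homomorphism-closed normal forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky, Feller, Knäuer and Rudolph proved that the homomorphism closure of a guarded negation first-order sentence is decidable in polynomial time. We extend this to guarded negation *fixpoint* logic, even with clique guards, and determine exactly which closures arise. This logic lacks the finite model property, and we treat the closure of all models and the closure of the finite models separately. We obtain homomorphism preservation theorems over arbitrary and over finite structures. The same authors asked whether a fragment of existential second-order logic captures the homomorphism-closed classes in NP. We prove that there is none unless an optimal propositional proof system exists.

## 1. Introduction

Signatures are finite and may contain constants. Equality is allowed. We write $B\to A$ if there is a homomorphism from $B$ to $A$. For a sentence $\Phi$, put

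$$\mathrm{Cl}(\Phi)=\{A: B\to A\text{ for some }B\models\Phi\},$$

and define $\mathrm{Cl}_{\rm fin}(\Phi)$ in the same way with $A$ and $B$ finite. A class is *homclosed* if it is closed under homomorphisms. For classes of finite structures, only finite targets count.

### Previous results

Bodirsky, Feller, Knäuer and Rudolph [1] proved two main theorems.

* If $\Phi$ is in guarded negation first-order logic (GNFO), then $\mathrm{Cl}(\Phi)$ is definable in least fixed-point logic (LFP), so its membership problem is in P [1, Theorem 47]. By the finite model property, its finite members form $\mathrm{Cl}_{\rm fin}(\Phi)$.
* Second-order logic has a decidable fragment expressing exactly its homclosed classes [1, Theorem 59].

They leave open the treatment of logics without the finite model property. They also ask whether existential second-order logic (ESO) has a fragment expressing exactly the homclosed classes in NP.

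To my knowledge, these are still the best results on both questions. Satisfiability and finite satisfiability of guarded negation fixpoint logic (GNFP) are 2ExpTime-complete [2]. With the colouring reduction of [1], this gives only a doubly exponential bound for closure membership. Homomorphism preservation in the finite is known for first-order logic [3], and in effective form for GNFO [4]. Guzmán-Pro and Rydval [5] recently characterised the second-order sentences preserved under *injective* homomorphisms.

### The logics

An element is *named* if it interprets a constant. A tuple is *guarded* if it has at most one distinct unnamed entry, or if its unnamed entries occur together in a tuple of some relation. It is *clique-guarded* if every pair of its entries is guarded.

Fix either notion, call it "guarded", and let $\mathrm{gd}(\bar x)$ be an existential positive formula defining it. All results hold for both choices.

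GNFP is built from atoms, equalities, $\top$, $\bot$ and fixpoint atoms $X(\bar t)$, using $\wedge,\vee,\exists$ and

$$\mathrm{gd}(\bar x)\wedge\neg\varphi(\bar x),\qquad [\mu X\bar x.\ \mathrm{gd}(\bar x)\wedge\varphi(X,\bar x)](\bar t).$$

Here the free first-order variables of $\varphi$ are among $\bar x$, and $X$ occurs positively. With ordinary guards this is equivalent to the logic of [2]. With clique guards it is the clique-guarded extension of that logic.

Let EGFP be the *existential positive* logic obtained by dropping negation and allowing greatest fixed points $\nu$ of the same form as $\mu$. By induction, EGFP formulas are preserved under homomorphisms. They translate into GNFP, by dualising each $\nu$ within the guarded tuples.

### New results

**Theorem A.** From a GNFP sentence $\Phi$ one can compute EGFP sentences $\Phi^{\to}$ and $\Phi^{\to}_{\rm fin}$ such that

1. the models of $\Phi^{\to}$ are exactly the members of $\mathrm{Cl}(\Phi)$;
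2. the finite models of $\Phi^{\to}_{\rm fin}$ are exactly the members of $\mathrm{Cl}_{\rm fin}(\Phi)$.

**Corollary B.**

1. For every GNFP sentence, both closures are LFP-definable, and both membership problems are in P.
2. The classes $\mathrm{Cl}(\Phi)$, for $\Phi$ in GNFP, are exactly the EGFP-definable classes. The same holds for $\mathrm{Cl}_{\rm fin}(\Phi)$ over finite structures.
3. A GNFP sentence is homclosed if and only if it is equivalent to an EGFP sentence, and this is decidable. Both statements hold over arbitrary structures and over finite structures.

This strictly extends [1, Theorem 47]. For example, "there is a directed path from $c$ to $d$" is in EGFP, but it differs from $\mathrm{Cl}(\Phi)$ on finite structures for every first-order $\Phi$. Indeed, suppose models of $\Phi$ map to arbitrarily long paths from $c$ to $d$. Then an ultraproduct of these models maps to two disjoint loops carrying $c$ and $d$.

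The two closures in Theorem A can differ. The sentence "every element has a successor, and there is no infinite backward path" has models, but no finite ones [6].

For the second question, recall that a *proof system* for a language $K$ is a polynomial-time relation $P$ such that $x\in K$ iff $P(x,\pi)$ holds for some $\pi$. It is *optimal* if, for each proof system $Q$ for $K$, every $x$ with a $Q$-proof of length $s$ has a $P$-proof of length polynomial in $|x|+s$.

Call an NP class *constructively homclosed* if, for some NP verifier, a witness for $A$ and a homomorphism $A\to B$ can be turned into a witness for $B$ in polynomial time.

**Theorem C.** Fix a signature $\tau$ with a relation of arity at least two, and work over finite $\tau$-structures. The following statements satisfy (a) ⇒ (b) ⇒ (c) ⇔ (d).

* (a) The true $\forall\exists$ quantified Boolean formulas have an optimal proof system.
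* (b) Some decidable set of homclosed ESO sentences defines every homclosed class in NP.
* (c) Some decidable set of homclosed ESO sentences defines every constructively homclosed class in NP.
* (d) The propositional tautologies have an optimal proof system.

The same holds with "recursively enumerable" in place of "decidable".

It is a standard conjecture that (d) is false [7, 8]. Under this conjecture, the question of [1] has a negative answer. An unconditional negative answer would prove NP ≠ coNP, because NP = coNP implies (a). We do not settle whether (d) implies (b), or the analogous question of [1] for P.

### Tools and credit

We use the following standard facts [9, 10].

* Parity games are positionally determined, and fixpoint formulas are evaluated by their usual parity games.
* On infinite trees of fixed finite branching, monadic second-order logic (MSO) is effectively equivalent to nondeterministic parity automata. The tree languages so defined are called *regular*.
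* Every nonempty regular language contains a *regular tree*, that is, a tree with finitely many distinct subtrees.

Passing from formulas to tree automata and back follows [11, 12]. Relating finite models to bounded progress measures follows [13, 14]. Replacing boundedness by a regular condition that agrees with it on regular trees is an idea of Bojańczyk [15]. Here we need one regular language that works for all finite targets at once.

## 2. Games

Fix a GNFP sentence $\Phi$. We put its evaluation game into a convenient form.

A *rule system* has finitely many states $q$. Each has an arity, an owner (Eve or Adam) and a priority $\Omega(q)\in\mathbb N$. There is an initial state $q_{\rm in}$ of arity zero, and there are finitely many rules

$$q(\bar x)\leftarrow\gamma(\bar x,\bar y);\ q_1(\bar z_1),\dots,q_n(\bar z_n).$$

Here the $\bar z_i$ are tuples of variables from $\bar x\bar y$, and $\gamma$ is a conjunction of atoms and equalities that implies each $\mathrm{gd}(\bar z_i)$.

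On a structure $B$, a *position* is a pair $(q,\bar b)$ with $\bar b$ guarded. It has the owner and priority of $q$. A *move* from it consists of a rule for $q$ and an assignment that satisfies $\gamma$ and sends $\bar x$ to $\bar b$. The *targets* of the move are the resulting instances of the $q_i(\bar z_i)$.

In each round the owner chooses a move, and the opponent chooses one of its targets. A player who cannot choose loses. Eve wins an infinite play if the largest priority seen infinitely often is even.

**Lemma 1.** One can compute a rule system such that, for every $B$, Eve wins from $q_{\rm in}$ iff $B\models\Phi$.

*Proof.* Assume each fixpoint variable $X$ is bound once, with body $\theta_X$. The *blocks* are $\Phi$, the bodies $\theta_X$, and the formulas $\mathrm{gd}\wedge\varphi$ for which $\mathrm{gd}\wedge\neg\varphi$ occurs in $\Phi$.

Each block is an existential positive combination of atoms, equalities and *calls*. A call is a fixpoint atom, a fixpoint formula or a guarded negation. Calls hold only of guarded tuples, so we may conjoin $\mathrm{gd}$ to each. Using equalities, make all their arguments variables. Then write the block as a disjunction of conjunctive queries.

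For each block $\theta$, take a state $(\theta,+)$ owned by Eve and a state $(\theta,-)$ owned by Adam. Each disjunct gives a rule for both states. Calls to $X$ or $\mu X$ lead to $\theta_X$ with the same sign. Guarded negations lead to their block with the opposite sign. The initial state is $(\Phi,+)$.

Give $(\theta_X,+)$ an odd priority and $(\theta_X,-)$ an even one, with larger priorities for outer fixed points. Other states get priority zero.

This is the usual evaluation game, except that the verifying player announces a strategy for a whole block at once. That does not change the winner. ∎

A *strategy graph* on $B$ is a directed graph $(W,E)$ on a set of positions containing $q_{\rm in}$, such that:

* **(S1)** every Eve position $u\in W$ has a move all of whose targets are $E$-successors of $u$;
* **(S2)** every move from an Adam position $u\in W$ has a target that is an $E$-successor of $u$.

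It is *winning* if all its infinite paths satisfy Eve's parity condition. By positional determinacy, $B\models\Phi$ iff $B$ has a winning strategy graph.

Let $R_N$ be the set of tuples over $\{0,\dots,N\}$ indexed by the odd priorities. Order it lexicographically, with larger priorities more significant. Write $\lambda\succ_j\lambda'$ if the restriction of $\lambda$ to indices $\ge j$ is at least that of $\lambda'$, and strictly greater when $j$ is odd. For fixed $\lambda$ and $j$, these $\lambda'$ form an initial segment of $R_N$.

A strategy graph is *bounded* if, for some $N$, it has a *measure* $f:W\to R_N$, meaning that

$$f(u)\succ_{\Omega(u)}f(w)\quad\text{for all }(u,w)\in E.\tag{1}$$

These are the progress measures of [16].

For odd $p$, write $u\to_p w$ if there is a path of positive length from $u$ to $w$ with all priorities at most $p$. A *$p$-chain* is a set of priority-$p$ positions in $W$, any two distinct members of which are comparable under $\to_p$. An *odd loop* is a position $u$ of odd priority $p$ with $u\to_p u$.

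**Lemma 2.** A strategy graph is bounded iff it has no odd loop and its chains have bounded finite size. Bounded strategy graphs are winning, and finite winning strategy graphs are bounded.

*Proof.* Suppose $f$ is a measure. Along a path with priorities at most $p$, the restriction of $f$ to indices $\ge p$ never increases. It decreases after each position of priority $p$. This excludes odd loops and losing infinite paths, and it bounds chains by $|R_N|$.

Conversely, let $f(u)_p$ be the largest number of priority-$p$ positions on a path from $u$ with all priorities at most $p$. Put $f(u)_p=0$ if $\Omega(u)>p$. The counted positions are distinct and form a chain, so these numbers are bounded. For $(u,w)\in E$ and odd $p\ge\Omega(u)$, we have $f(u)_p\ge f(w)_p$, strictly if $p=\Omega(u)$. This gives (1).

Finally, a winning graph has no odd loop, so a finite one is bounded. ∎

## 3. From bounded strategies to finite models

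We use the following theorem of Bárány, Gottlob and Otto [17]. Over a relational signature, let $\psi$ be a sentence of the clique-guarded fragment and let $\chi$ be a union of Boolean conjunctive queries. If $\psi\wedge\neg\chi$ is satisfiable, then it has a finite model.

**Lemma 3.** Let $\Theta$ be a finite conjunction of sentences $\forall\bar x(\alpha(\bar x)\to\beta(\bar x))$, where $\alpha,\beta$ are existential positive and $\alpha$ implies that $\bar x$ is clique-guarded. We allow $\bar x$ to be empty and $\beta$ to be $\bot$. If $\Theta$ is satisfiable, it has a finite model.

*Proof.* Suppose we are given an infinite model. We first remove constants. Keep the substructure on the named elements fixed. Describe the rest by relations on the unnamed elements, one for each relation symbol and each way of filling some of its arguments with named elements. Split each variable into the cases "unnamed" and "equal to a given named element".

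This gives a satisfiable constant-free conjunction of the same form. Any finite model of it yields a finite model of $\Theta$.

Let $\mathrm{cg}$ define clique-guardedness in the current signature. Using a fresh predicate $Z$ for each conjunct, replace the conjunct by

$$\forall\bar x\,(\mathrm{cg}(\bar x)\to Z(\bar x)\vee\beta(\bar x))\quad\text{and}\quad\neg\exists\bar x\,(\alpha(\bar x)\wedge Z(\bar x)).$$

Write $\beta$ as a union of conjunctive queries, and add to each query a fresh atom containing all its variables.

The result implies the previous conjunction. It is satisfiable: interpret $Z$ as $\neg\beta$ and the other fresh predicates as full relations. After replacing nullary predicates by their truth values in this model, it has the form $\psi\wedge\neg\chi$ above. ∎

**Lemma 4.** If $B$ has a bounded strategy graph, $A$ is finite and $B\to A$, then $A\in\mathrm{Cl}_{\rm fin}(\Phi)$.

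*Proof.* Let $f:W\to R_N$ be a measure. Introduce a predicate $Y_{q,\lambda}$, of the arity of $q$, for each state $q$ and each *label* $\lambda\in R_N\cup\{\infty\}$. Declare $\lambda\succ_j\infty$ to be false. Also introduce a unary *colour* predicate $U_a$ for each $a\in A$. Let $\Theta$ say the following.

1. Every position has a label, and $q_{\rm in}$ has a label in $R_N$. Here guardedness refers to the original signature.
2. Every Eve position $u$ with a label $\lambda\in R_N$ has a move each of whose targets has a label $\lambda'$ with $\lambda\succ_{\Omega(u)}\lambda'$.
3. No Adam position $u$ with a label $\lambda\in R_N$ has a move each of whose targets has a label $\lambda'$ with $\lambda\not\succ_{\Omega(u)}\lambda'$.
4. Every element has a colour. No constant $c$ has a colour other than $c^A$. No tuple of a relation $R$ carries a tuple of colours outside $R^A$.

These conditions have the form required by Lemma 3. They hold in $B$ if we label $W$ by $f$, label all other positions by $\infty$, and colour by the homomorphism. So $\Theta$ has a finite model. Let $B'$ be its reduct to the original signature.

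Choosing one colour for each element gives $B'\to A$. By conditions 1–3, Eve can play on $B'$ while maintaining a label in $R_N$ for the current position, with successive labels satisfying (1). As in Lemma 2, she wins. Hence $B'\models\Phi$. ∎

## 4. Tree codes and the closure of all models

Let $\ell\ge1$ bound the arities of the states. The numbers $k$ and $r$ will be fixed in Lemma 5.

A *letter* is a tuple $(S;\bar a_0,\dots,\bar a_r)$. Here $S$ is a structure with domain contained in $\{1,\dots,k\}$, the *ports* $\bar a_i$ lie in $S^\ell$, and $\bar a_0$ is guarded in $S$. A *code* $t$ labels the full $r$-ary tree by letters.

The structure $D(t)$ is obtained from the disjoint union of the structures $S_v$ at the nodes $v$. We identify port $i$ of each node coordinatewise with port $0$ of its $i$-th child, and we identify all interpretations of each constant. Let $\iota_v:S_v\to D(t)$ be the natural homomorphism. A homomorphism $D(t)\to A$ is the same as a family of homomorphisms $S_v\to A$ that agree on the identified ports.

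*Every guarded tuple of $D(t)$ lies in the image of a single $\iota_v$.* Indeed, named elements lie in every image, and each element or relation tuple comes from some node. This proves the claim for ordinary guards. For clique guards, the nodes representing an unnamed element form a connected subtree, and finitely many pairwise intersecting subtrees have a common node.

Thus every position on $D(t)$ has an *address* $(v,\alpha)$. Here $\alpha=(q,\bar a)$ ranges over a fixed finite set, and the position addressed is $(q,\iota_v(\bar a))$. Sets of guarded tuples of fixed length, and sets of positions, can therefore be coded by tuples of node sets.

The relation $\iota_v(a)=\iota_w(b)$ is MSO-definable on $t$, since it is the equivalence generated by a definable relation. Hence the relations of $D(t)$, equality of addressed positions, and moves are MSO-definable. The fixed points of $\Phi$ consist of guarded tuples, so

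$$L=\{t:D(t)\models\Phi\}$$

is effectively regular.

**Lemma 5.** One can compute $k,r$ such that every model $B$ of $\Phi$ admits a code $t\in L$ with $D(t)\to B$. If $B$ is finite, then $D(t)$ has a bounded strategy graph in which (S1) holds *locally*: the position and all targets of the required move have addresses at one node.

*Proof.* Fix a winning strategy graph $(W,E)$ on $B$. For each guarded $\bar b\in B^\ell$, let $S(\bar b)$ be the substructure induced by

* the named elements, the entries of $\bar b$, and witnesses for $\mathrm{gd}(\bar b)$;
* for each Eve position in $W$ whose entries occur in $\bar b$, the values of one move as in (S1).

Its size is bounded by a number $k$ computable from $\Phi$. Put $r=k^\ell$.

Assign a guarded tuple $\bar b_v$ to each node, starting with any guarded tuple at the root. The children of $v$ receive all tuples in $S(\bar b_v)^\ell$ that are guarded in $B$, with repetitions if necessary. Label $v$ by a copy of $S(\bar b_v)$, with ports $\bar b_v$ and the tuples of its children. The inclusions into $B$ induce a homomorphism $\pi:D(t)\to B$.

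Let $(W',E')$ be the full preimage of $(W,E)$ under the map that $\pi$ induces on positions. Moves project to moves, so (S2) holds.

For (S1), let $(q,\bar d)\in W'$ belong to Eve. Write $\bar d=\iota_w(\bar e)$. Then $\bar e=\pi(\bar d)$ is guarded in $B$, so its entries occur in $\bar b_v$ for some child $v$ of $w$. By the identifications, $\bar d=\iota_v(\bar e)$. The chosen move for $(q,\bar e)$ lies in $S(\bar b_v)$, and its image under $\iota_v$ is the required local move.

Paths project to paths, so $(W',E')$ is winning and $t\in L$. If $B$ is finite, then $(W,E)$ has a measure by Lemma 2. Its composition with $\pi$ is a measure for $(W',E')$. ∎

**Lemma 6.** From a regular language $K$ of codes one can compute an EGFP sentence $\Psi_K$ such that, for every structure $A$,

$$A\models\Psi_K\iff D(t)\to A\text{ for some }t\in K.$$

*Proof.* Take a nondeterministic parity automaton for $K$, with initial state $s_0$. For a letter $a=(S;\bar a_0,\dots,\bar a_r)$, let $\chi_a(\bar x,\bar z_1,\dots,\bar z_r)$ be the conjunctive query saying that some homomorphism from $S$ sends the ports to these tuples. It implies $\mathrm{gd}(\bar x)$. For each automaton state $s$, take the equation

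$$X_s(\bar x)=\mathrm{gd}(\bar x)\wedge\bigvee_{(s,a,s_1,\dots,s_r)}\exists\bar z_1\cdots\bar z_r\Big(\chi_a\wedge\bigwedge_iX_{s_i}(\bar z_i)\Big),$$

where the disjunction ranges over the transitions from $s$.

Solve the equations by successive substitution, using $\nu$ for even priorities and $\mu$ for odd ones, with larger priorities outermost. This gives EGFP formulas $\psi_s(\bar x)$. Put $\Psi_K=\exists\bar x\,\psi_{s_0}(\bar x)$.

By the game semantics of fixed points, $\psi_s(\bar b)$ holds iff Eve wins the following parity game from $(s,\bar b)$. She chooses a transition from $s$ and a homomorphism $h:S\to A$ with $h(\bar a_0)=\bar b$. Adam chooses $i$, and play continues from $(s_i,h(\bar a_i))$.

A winning strategy, unfolded along Adam's choices, is exactly a code, an accepting run on it, and a compatible family of homomorphisms to $A$. ∎

**Proof of Theorem A(1).** Take $\Phi^\to=\Psi_L$ and apply Lemmas 5 and 6. ∎

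## 5. The closure of the finite models

By Lemmas 4 and 5, a finite $A$ lies in $\mathrm{Cl}_{\rm fin}(\Phi)$ iff it receives a homomorphism from some $D(t)$ with a bounded strategy graph. We will replace this condition on $t$ by a regular one.

The first difficulty is that the targets of an Adam move can be arbitrarily far apart in the tree. Eve's reply depends on comparing their measures. The next lemma records adequate replies with a number of colours that does not depend on $N$.

**Lemma 7.** From an MSO formula $\eta(x,z_1,\dots,z_n)$ on codes, with $n\ge1$, one can compute a finite colour set and MSO formulas $\varepsilon_i(x,z)$ on coloured codes with the following property.

Let $t$ be a code, and let $g,f_1,\dots,f_n$ map its nodes into a finite linear order. Suppose that $\eta(x,\bar z)$ always implies $f_i(z_i)\le g(x)$ for some $i$. Then $t$ has a colouring in which

1. $\varepsilon_i(x,z)$ implies $f_i(z)\le g(x)$;
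2. $\eta(x,\bar z)$ implies $\varepsilon_i(x,z_i)$ for some $i$.

*Proof.* For adjacent nodes $v,w$, let $t_{v,w}$ be the component containing $w$ after deleting the edge between them, with $w$ distinguished. By *type* we mean MSO type of the quantifier rank of $\eta$. There are finitely many types for each tuple length.

We use the MSO composition theorem [18]. If disjoint structures are joined by fixed edges between distinguished nodes, then the types of the pieces determine the type of the result.

Let $\emptyset\ne I\subseteq\{1,\dots,n\}$, and let $\theta$ be a type realised by an $I$-indexed tuple in $t_{v,w}$. Put

$$\mathrm{val}(v,w,I,\theta)=\max\Big\{\min_{i\in I}f_i(z_i):(z_i)_{i\in I}\text{ has type }\theta\text{ in }t_{v,w}\Big\}.$$

These values, together with $g(v)$ and the $f_i(v)$, are the *registers* at $v$. Indexing $w$ by its direction from $v$, the registers are indexed by a subset of a fixed finite set.

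The colour of $v$ records which registers exist at $v$ and at its neighbours, and how their values compare. Let $\varepsilon_i(x,z)$ say that some finite sequence of registers leads from $g(x)$ to $f_i(z)$, such that successive registers are at equal or adjacent nodes and are non-increasing according to the colours. This reachability property is MSO-definable, and it satisfies assertion 1.

For assertion 2, suppose $\eta(x,\bar z)$. Split the indices into those with $z_i=x$ and nonempty groups $I_w$ lying in the components $t_{x,w}$. Let $\theta_w$ be the type of the group $I_w$. Replace each group by a tuple of the same type that attains the maximum above.

By composition, $\eta$ still holds. By the hypothesis, either $f_i(x)\le g(x)$ for some $i$ with $z_i=x$, or $\mathrm{val}(x,w,I_w,\theta_w)\le g(x)$ for some $w$. In the first case we are done. In the second, we move to that register.

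Suppose we have reached $\mathrm{val}(v,w,I,\theta)$, where $\theta$ is the type of the original tuple $(z_i)_{i\in I}$. Split this tuple at $w$ in the same way, and replace its groups by maximisers. The new tuple still has type $\theta$ in $t_{v,w}$, so its minimum is at most the current register.

That minimum is the value of a register at $w$. This register is either $f_i(w)$ with $z_i=w$, or the register of one of the groups. Move to it.

The process moves away from $x$ and always towards one of the original $z_i$. It therefore ends at some $f_i(z_i)$, which proves $\varepsilon_i(x,z_i)$. ∎

**Lemma 8.** One can compute a finite colour set and MSO formulas that define, in each coloured code $(t,\kappa)$, a graph $(W_\kappa,E_\kappa)$ on positions of $D(t)$, with the following property. If $t$ comes from a finite model by Lemma 5, then $(W_\kappa,E_\kappa)$ is a bounded strategy graph for some $\kappa$.

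*Proof.* The first component of $\kappa(v)$ marks some addresses at $v$ and some ordered pairs of addresses at $v$.

There is a further component for each Adam rule with $n\ge1$ targets and each tuple $(\alpha,\alpha_1,\dots,\alpha_n)$. It is supplied by Lemma 7, applied to the formula saying that this rule gives a move from $(x,\alpha)$ with targets $(z_i,\alpha_i)$.

Let $W_\kappa$ consist of the positions with a marked address. A pair in $W_\kappa^2$ belongs to $E_\kappa$ if it has a marked pair of addresses, or if it has addresses $(x,\alpha),(z,\alpha_i)$ with $\varepsilon_i(x,z)$ in a corresponding further component.

Now let $(W,E)$ be the bounded strategy graph from Lemma 5, with measure $f:W\to R_N$. Mark exactly the addresses of members of $W$, and the pairs of addresses at one node that represent edges of $E$. Then $W_\kappa=W$, and locality gives (S1).

For a further component, use the order $\{-\infty\}\cup R_N\cup\{\infty\}$. Let $f_i(z)$ be the measure of $(z,\alpha_i)$ if this addresses a member of $W$, and $\infty$ otherwise. If $(x,\alpha)$ addresses $u\in W$, let $g(x)$ be the largest $\lambda\in R_N$ with $f(u)\succ_{\Omega(u)}\lambda$, or $-\infty$ if there is none. Otherwise put $g(x)=\infty$.

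Condition (S2) for $(W,E)$ gives the hypothesis of Lemma 7. Use the colouring from that lemma. By its first assertion, $f$ satisfies (1) on $E_\kappa$. By its second assertion, $E_\kappa$ satisfies (S2) for moves with at least one target. There are no Adam moves without targets from $W$, by (S2) for $(W,E)$. ∎

Call $(t,\kappa)$ *good* if $(W_\kappa,E_\kappa)$ is a strategy graph with no odd loop and no infinite chain. An infinite chain may run backwards, so this is stronger than winning. Goodness is MSO-definable, because reachability and finiteness are MSO-definable on these trees. Hence

$$L_{\rm fin}=\{t:(t,\kappa)\text{ is good for some }\kappa\}$$

is effectively regular.

**Lemma 9.** If $(t,\kappa)$ is good and is a regular tree, then $(W_\kappa,E_\kappa)$ is bounded.

*Proof.* Suppose not. By Lemma 2, there are arbitrarily large $p$-chains for some odd $p$. So, for some fixed $\alpha$, arbitrarily large finite node sets $X$ have the following MSO property: the pairs $(v,\alpha)$ with $v\in X$ address distinct positions that form a $p$-chain.

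Take a nondeterministic parity automaton for this property of $(t,\kappa,X)$. Let $M$ be its number of states times the number of distinct subtrees of $(t,\kappa)$. Choose such an $X$ with $|X|>(r+1)^M$, and an accepting run.

Let $n(v)$ count the members of $X$ in the subtree at $v$. From the root, repeatedly move to a child with largest count. While the count stays positive, each step divides it by at most $r+1$, and its last positive value is $1$. It therefore takes more than $M$ values.

Consequently there are nodes $v$ and $vs$ that have the same automaton state and the same subtree of $(t,\kappa)$, with $n(v)>n(vs)$. Pick $vy\in X$ outside the subtree at $vs$.

Repeat the marked part between $v$ and $vs$, together with its run, $j$ times. The underlying coloured code is unchanged. The new run is accepting, since every branch eventually follows a copy of a branch of the old run. Its marked set contains the distinct nodes $vs^iy$ for $0\le i<j$.

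As $j$ is arbitrary, the pairs $(vs^iy,\alpha)$ for $i\ge0$ address an infinite $p$-chain. This contradicts goodness. ∎

**Proof of Theorem A(2).** Take $\Phi^\to_{\rm fin}=\Psi_{L_{\rm fin}}$, and let $A$ be finite.

If a finite model of $\Phi$ maps to $A$, then Lemmas 5, 8 and 2 give $t\in L_{\rm fin}$ with $D(t)\to A$. Thus $A\models\Phi^\to_{\rm fin}$.

Conversely, suppose $A\models\Phi^\to_{\rm fin}$. Then the language of good coloured codes $(t,\kappa)$ with $D(t)\to A$ is nonempty. It is regular, because a homomorphism to the finite structure $A$ can be guessed with finitely many node sets. So it contains a regular tree. By Lemma 9, the structure coded by this tree has a bounded strategy graph. Lemma 4 gives $A\in\mathrm{Cl}_{\rm fin}(\Phi)$. ∎

**Proof of Corollary B.** EGFP translates into LFP, and fixed LFP sentences can be evaluated in polynomial time. This gives part 1.

Every EGFP sentence is equivalent to a homclosed GNFP sentence, and a homclosed class is its own closure. With Theorem A, this gives part 2 and the equivalence in part 3.

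Finally, $\Phi$ is homclosed iff $\Phi^\to\wedge\neg\Phi$ is unsatisfiable. It is homclosed in the finite iff $\Phi^\to_{\rm fin}\wedge\neg\Phi$ has no finite model. Both conditions are decidable [2]. ∎

## 6. Homomorphism-closed classes in NP

All structures in this section are finite, and $|B|$ is the number of elements of $B$.

The homomorphism closure of an NP class need not be in NP, because a member can have a very small image. We construct unsatisfiable constraint instances all of whose small images have short refutations, of a kind that homomorphisms preserve.

### Refuting small images

Let $T$ be the structure on $\mathbb F_2$ with relations

$$\mathrm{Sum}=\{(a,b,c):a+b=c\},\quad \mathrm{Prod}=\{(a,b,c):ab=c\},\quad\mathrm{One}=\{1\},$$

and let $\sigma$ be its signature. For a $\sigma$-structure $B$, put

$$V(B)=\mathbb F_2^B\big/\operatorname{span}\{e_a+e_b+e_c:(a,b,c)\in\mathrm{Sum}^B\}.$$

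Write $[b]$ for the class of the basis vector $e_b$. A homomorphism $h:B\to B'$ induces a linear map $h_*:V(B)\to V(B')$ with $h_*[b]=[h(b)]$.

Call $S\subseteq B$ *refuting* if

* the set $U=\{[b]:b\in S\}$ is a linear subspace of $V(B)$, and
* there is no linear $f:U\to\mathbb F_2$ such that $b\mapsto f([b])$ is a homomorphism from the induced substructure $B[S]$ to $T$.

**Lemma 10.** Refuting sets can be recognised in polynomial time. Their images under homomorphisms are refuting. The structure $T$ has no refuting set.

*Proof.* Compute $V(B)$ by Gaussian elimination and test whether $U$ is a subspace. If it is, it has only $|U|\le|S|$ linear functionals, and we test them all.

Let $h:B\to B'$ be a homomorphism and let $S$ be refuting. The classes of the elements of $h(S)$ form the subspace $h_*U$. If a functional $f$ on it gave a homomorphism $B'[h(S)]\to T$, then $f\circ h_*$ would give one from $B[S]$.

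Finally, $[b]\mapsto b$ defines a linear functional on $V(T)$ that induces the identity on $T$. Its restrictions show that no subset of $T$ is refuting. ∎

**Lemma 11.** Given a $\sigma$-structure $I$ and $m\ge2$ in unary, one can compute in polynomial time a structure $A=A(I,m)$ with $|A|\ge m$, and a set $Z\subseteq A$, such that

1. $A\to T$ iff $I\to T$;
2. if $I\not\to T$ and $h:A\to B$ is a homomorphism with $|B|<m$, then $h(Z)$ is refuting.

*Proof.* Let $I$ have domain $\{1,\dots,n\}$. Put $k=\lceil\log_2m\rceil$ and $\epsilon=2^{-k}$. By Naor and Naor [19], one can compute, in time polynomial in $n$ and $1/\epsilon$, a nonempty multiset $Y$ in $\mathbb F_2^n$ such that

$$\big|\mathbb E_{y\in Y}(-1)^{a\cdot y}\big|\le\epsilon\quad\text{for all }a\ne0.$$

Every surjective linear map $M:\mathbb F_2^n\to\mathbb F_2^j$ with $j\le k$ maps $Y$ onto $\mathbb F_2^j$. Indeed, for every $b$,

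$$\Pr_{y\in Y}[My=b]=2^{-j}\sum_{a\in\mathbb F_2^j}(-1)^{a\cdot b}\,\mathbb E_y(-1)^{(M^{\mathsf T}a)\cdot y}\ge2^{-j}\big(1-(2^j-1)\epsilon\big)>0.$$

Extend $I$ by a new element $o$ with $\mathrm{Sum}(o,o,o)$. For each $y\in Y$, add a chain of fresh elements and Sum-tuples that starts at $o$ and successively adds the elements $i$ with $y_i=1$. Call its last element $a_y$. Add isolated elements if needed to reach size $m$. This defines $A$. Let $Z$ consist of the elements of $I$ and all the $a_y$.

Every homomorphism $I\to T$ extends to $A$, and $A$ contains $I$. This proves assertion 1.

For assertion 2, define a linear map $J:\mathbb F_2^n\to V(B)$ by $Je_i=[h(i)]$, and let $U$ be its image. The added tuples give $[h(a_y)]=Jy$.

Suppose $\dim U\ge k$. Composing $J$ with a surjection $U\to\mathbb F_2^k$ shows that the classes $[h(a_y)]$ take at least $2^k\ge m$ values. This contradicts $|B|<m$.

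Hence $\dim U<k$, and so $J(Y)=U$. The classes of the elements of $h(Z)$ therefore form exactly the subspace $U$. Finally, $I\to B[h(Z)]$, so $B[h(Z)]$ has no homomorphism to $T$. Thus $h(Z)$ is refuting. ∎

For a propositional formula $\varphi$, write a circuit for $\neg\varphi$ over $\mathbb F_2$ and require its output to be $1$. This gives, in polynomial time, a $\sigma$-structure $I_\varphi$ such that $\varphi$ is a tautology iff $I_\varphi\not\to T$.

**Lemma 12.** For every propositional proof system $Q$, there is a constructively homclosed NP class $\mathcal D_Q$ with $T\notin\mathcal D_Q$ such that

$$A(I_\varphi,\,|\varphi|+|\pi|+2)\in\mathcal D_Q$$

whenever $\pi$ is a $Q$-proof of $\varphi$.

*Proof.* A witness for $B\in\mathcal D_Q$ is either

* a refuting subset of $B$, or
* a triple $(\varphi,\pi,h)$, where $\pi$ is a $Q$-proof of $\varphi$, the number $m=|\varphi|+|\pi|+2$ is at most $|B|$, and $h:A(I_\varphi,m)\to B$ is a homomorphism.

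Witnesses have polynomial size and can be checked in polynomial time. Identity maps show that the required structures belong to $\mathcal D_Q$. By Lemmas 10 and 11(1), $T$ has no witness.

Let $g:B\to B'$ be a homomorphism. A refuting set $S$ is turned into the witness $g(S)$. A triple $(\varphi,\pi,h)$ is turned into $(\varphi,\pi,g\circ h)$ if $m\le|B'|$. If $m>|B'|$, it is turned into $g(h(Z))$, which is refuting by Lemma 11(2). Each case takes polynomial time. ∎

### Changing the signature

Choose $R\in\tau$ of arity at least two. Let $K$ be a three-element $\tau$-structure in which $R(x,y,\dots,y)$ defines the triangle $K_3$.

The triangle primitively positively constructs every finite relational structure [20]. In particular, there are a number $d$ and conjunctive queries that define a $\sigma$-structure $\Gamma(H)$ on $H^d$ for each $\tau$-structure $H$, such that $\Gamma(K)$ and $T$ are homomorphically equivalent. A homomorphism $H\to H'$ induces $\Gamma(H)\to\Gamma(H')$ coordinatewise.

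For a $\sigma$-structure $A$, take $d$ variables per element and conjoin the defining queries for all relation tuples of $A$. Let $\Delta(A)$ be the canonical $\tau$-structure of this conjunction. In it, equated variables are identified, and constants are interpreted by new isolated elements. Both $\Gamma$ and $\Delta$ are computable in polynomial time, and

$$\Delta(A)\to H\iff A\to\Gamma(H).\tag{2}$$

### Proof of Theorem C

The implication (b) ⇒ (c) is immediate.

**(c) ⇒ (d).** Let $F$ be a recursively enumerable set of sentences as in (c). Define a $P$-proof of $\varphi$ to consist of

* a sentence $\Psi\in F$ with $K\not\models\Psi$;
* a number $m\ge2$ in unary;
* an expansion of $\Delta(A(I_\varphi,m))$ satisfying the first-order part of $\Psi$;
* full computations verifying these conditions.

Since the computations are included, proofs can be checked in polynomial time.

For soundness, suppose $\varphi$ has a $P$-proof but is not a tautology. Then $A(I_\varphi,m)\to T\to\Gamma(K)$, so $\Delta(A(I_\varphi,m))\to K$ by (2). As $\Psi$ is homclosed, $K\models\Psi$, a contradiction.

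Now let $Q$ be any propositional proof system. The class $\{H:\Gamma(H)\in\mathcal D_Q\}$ is in NP and is constructively homclosed. Hence some fixed $\Psi\in F$ defines it. Since $\Gamma(K)\to T$ and $T\notin\mathcal D_Q$, we have $K\not\models\Psi$.

Let $\pi$ be a $Q$-proof of $\varphi$, and put $A=A(I_\varphi,|\varphi|+|\pi|+2)$. Then $A\in\mathcal D_Q$, and $A\to\Gamma(\Delta(A))$ by (2). So $\Delta(A)\models\Psi$. Because $\Psi$ is fixed, this gives a $P$-proof of length polynomial in $|\varphi|+|\pi|$. Thus $P$ is complete and optimal.

**(a) ⇒ (b) and (d) ⇒ (c).** We use short proofs to certify a semantic promise, as in [7, 21].

Let $M$ range over explicitly clocked NP verifiers for $\tau$-structures with domains of the form $\{1,\dots,n\}$. Let $\theta_{M,j}$ be a $\forall\exists$ quantified Boolean formula expressing:

> (∗) For all $A,B$ with at most $j$ elements, if $A$ has an $M$-witness and $A\to B$, then $B$ has an $M$-witness.

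For (d) ⇒ (c), let $M$ also include a clocked polynomial-time function for transporting witnesses. In this case $\theta_{M,j}$ is a propositional formula that is a tautology iff the function works on all structures with at most $j$ elements. Its validity again implies (∗).

For fixed $M$, these formulas are computable in time polynomial in $j$. Let $P$ be the optimal proof system given by the hypothesis. For $e\in\mathbb N$, put $B$ in $\mathcal C_{M,e}$ iff there is a structure $A$ such that

* $|A|\le|B|$, $A\to B$, and $A$ has an $M$-witness;
* for every $1\le j\le|A|$, the formula $\theta_{M,j}$ has a $P$-proof of length at most $(j+1)^e$.

This class is in NP. It is also homclosed. Suppose $A$ witnesses $B\in\mathcal C_{M,e}$ and $B\to B'$. If $|A|\le|B'|$, the same $A$ works for $B'$. Otherwise (∗) for $j=|A|$ shows that $B'$ has an $M$-witness, so $B'$ itself can serve as $A$.

Every class that must be covered has an $M$ for which all $\theta_{M,j}$ are valid. Extend $P$ by accepting a specially tagged string $1^j$ as a proof of $\theta_{M,j}$. This is a proof system, so optimality gives $P$-proofs of these formulas of length polynomial in $j$. For sufficiently large $e$, the class $\mathcal C_{M,e}$ is therefore the given class.

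Fagin's theorem [10] effectively turns the clocked verifier of each $\mathcal C_{M,e}$ into an ESO sentence. This yields a computable list of sentences. Pad the $i$-th sentence with valid conjuncts to length at least $i$. The resulting set is decidable and has the required properties. ∎
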